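\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\TOP}{\mathrm{Top}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\cre}{\mathit{cr}\,}

\begin{document}
\title{The Hodge splitting on suspensions via linear resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
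Turchin and Willwacher proved that the Hochschild-Pirashvili homology of a suspension has a Hodge splitting. Suspended maps respect the splitting, arbitrary maps respect the associated filtration, and both statements lift to a complex that is strictly functorial in homotopy classes of maps. We give a short proof, for arbitrary coefficients and with no finiteness or connectivity assumption. It uses a cell decomposition of the powers of a wedge of circles and a uniqueness property of linear resolutions. The same cells yield their small representations of $\Out(F_n)$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In characteristic zero the Hochschild homology of a commutative algebra decomposes into eigenspaces of the Adams operations \cite{GS,Loday}. Pirashvili \cite{P2} defined a homology theory of spaces whose value on the circle is Hochschild homology, and extended this Hodge splitting to all spheres. Turchin and Willwacher \cite{TW} extended it to all suspensions and determined how it behaves under maps. For wedges of circles they obtained representations of $\Out(F_n)$ that do not factor through $\GL(n,\Z)$.

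The substantial part of their result is the chain level statement. Its proof in \cite{TW} uses Koszul duality between modules over the commutative operad and comodules over the Lie cooperad \cite{Fresse}, a description of the Koszul dual by configuration spaces \cite{AT}, formality of maps between such comodules, and an additional left action of the commutative operad. Here we replace all of this by two observations. First, a map between resolutions of a certain shape, called linear, is homotopic to exactly one homogeneous map. Second, the cellular chains on the powers of a wedge of circles form such a resolution, and all the resolutions we need are built from its direct summands.

\subsection*{Notation}
We work over $\Q$ with homological gradings. Spaces are pointed and compactly generated. In a suspension $\Sigma Y=S^1\wedge Y$ the space $Y$ is well-pointed and is regarded as given. We write $\TOP_*$ for the pointed homotopy category, $\TOP_*|_\Sigma$ for its full subcategory of suspensions, and $\Sigma(\TOP_*)$ for the subcategory with the same objects and morphisms $\Sigma g$.

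Let $\Gamma$ be the category of the pointed sets $k_*=\{*,1,\dots,k\}$, $k\ge0$. Let $\Omega$ be the category of the sets $k=\{1,\dots,k\}$, $k\geq 0$, and surjections. A \emph{module} over either category is a contravariant functor to chain complexes, possibly unbounded. We call $k$ the \emph{arity}. An $\Omega$-module is \emph{trivial} if all non-bijective surjections act by zero. We write $\Hom$ for complexes of maps, $\D$ for the derived category of $\Omega$-modules, and $[M,N]$ for the graded space of morphisms in $\D$.

The cross-effect of a $\Gamma$-module $L$ is the $\Omega$-module
\[
\cre L(k)=L(k_*)\Big/\sum_{i=1}^k \mathrm{Im}\, r_i^*,
\]
where $r_i\colon k_*\to k_*\setminus\{i\}$ sends $i$ to $*$ and fixes the other elements. We use Pirashvili's theorem \cite{P1} that $\mathit{cr}$ is an equivalence between the categories of contravariant functors from $\Gamma$ and from $\Omega$ to vector spaces. In particular, it is exact and preserves complexes of maps.

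The singular chains on the powers of a space $X$ form a $\Gamma$-module $C_*(X^\bullet)$. Put $M_X=\cre C_*(X^\bullet)$. By the K\"unneth theorem, $H_*(M_X(k))=\tilde H_*(X)^{\otimes k}$, naturally in $X$. The \emph{Hochschild-Pirashvili homology} is the space of derived maps $C_*(X^\bullet)\to L$, that is,
\[
HH^X(L)=[M_X,\cre L].
\]
Let $tr_mM$ be the quotient of an $\Omega$-module $M$ by its arities $>m$. As in \cite[\S4.2]{TW}, the \emph{Hodge filtration} is
\[
F_mHH^X(L)=\mathrm{Im}\bigl([tr_mM_X,\cre L]\to[M_X,\cre L]\bigr).
\]
It is increasing and functorial on $\TOP_*$. Associated graded objects are completed: $\gr=\prod_mF_m/F_{m-1}$.

\subsection*{Main results}
The four theorems below are due to Turchin and Willwacher, and are numbered as in the arXiv version of \cite{TW}. The main ones are Theorems~\ref{t3} and~\ref{t4}.

For a cocommutative coalgebra $C$, write $HH^X(C)$ for the homology with coefficients in $T\mapsto C^{\otimes T}$. These coefficients are defined on unpointed sets, so $HH^X(C)$ is a functor of the unpointed homotopy type of $X$ \cite{P2}. Thus $\Aut(F_n)$ acts on $HH^{\vee_nS^1}(C)$ through $\Out(F_n)$.

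\begin{thm}\label{t1}
Let $C$ be the Chevalley complex of the free Lie algebra on one odd generator. For $n\ge3$, the representation of $\Out(F_n)$ on $HH^{\vee_nS^1}(C)$ has a direct summand of dimension $n(n^2+5)/6$ that does not factor through $\GL(n,\Z)$.
\end{thm}

For any $L$, the homology $HH^{\vee_nS^1}(L)$ is computed by an explicit complex $CH^{\vee_nS^1}(L)$, which is the normalized Hochschild complex when $n=1$. We recall it and its classical Hodge splitting in Section~\ref{s1}.

\begin{thm}\label{t2}
The action of $\End(F_n)$ on $HH^{\vee_nS^1}(L)$ lifts naturally to $CH^{\vee_nS^1}(L)$. The lift preserves the increasing filtration by total Hodge degree, and the action on the associated graded complex factors through $\End(\Z^n)$.
\end{thm}

\begin{thm}\label{t3}
For every $\Gamma$-module $L$, the Hodge filtration on $HH^{(-)}(L)$ extends the classical one for wedges of circles. On $\TOP_*|_\Sigma$ the functor $\gr\,HH^{(-)}(L)$ factors through $\tilde H_*$. On $\Sigma(\TOP_*)$ there is a natural splitting $HH^{(-)}(L)\cong\gr\,HH^{(-)}(L)$.
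\end{thm}

\begin{thm}\label{t4}
For every $\Gamma$-module $L$ there are complexes of $\bbS_m$-modules $\mathcal C_L(m)$ and a contravariant functor $\CH^{(-)}(L)$ from $\TOP_*|_\Sigma$ to chain complexes, with
\begin{equation}\label{eq:main}
\CH^X(L)=\prod_{m\ge0}\Hom_{\bbS_m}\bigl(\tilde H_*(X)^{\otimes m},\mathcal C_L(m)\bigr),
\end{equation}
such that the following hold.
\begin{enumerate}
\item The homology of $\CH^X(L)$ is naturally isomorphic to $HH^X(L)$.
\item The complex $\CH^{\vee_nS^1}(L)$ is canonically identified with $CH^{\vee_nS^1}(L)$.
\item The products of the factors of index $\le m$ form a functorial filtration $F_m\CH^X(L)$, which induces the Hodge filtration in homology.
\item A map $f$ acts on $F_m/F_{m-1}$ by precomposition with $f_*^{\otimes m}$. Hence $\gr\,\CH^{(-)}(L)$ factors through $\tilde H_*$.
\item A suspended map preserves every factor. Hence $\CH^{(-)}(L)\cong\gr\,\CH^{(-)}(L)$ naturally on $\Sigma(\TOP_*)$.
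\end{enumerate}
\end{thm}

In Subsection~\ref{ss:comp} we check that this is the functor constructed in \cite{TW}.

Several ingredients come from earlier work. The smash product argument in Proposition~\ref{p:formal} is due to G.~Arone and appears in \cite[\S4.1]{TW}. The cells of Section~\ref{s1} were used for configuration spaces by Moriyama \cite{Mor} and, together with the cellular action of automorphisms of a free group, in \cite{BCGY,BS}. Lemma~\ref{l:rigid} is a form of a familiar principle from the theory of Koszul rings, see \cite{BGS}. The resolutions of Lemma~\ref{l:res} are usually obtained from the Koszul property of the commutative operad \cite{Fresse}. Section~\ref{s2} is the computation of \cite[\S2]{TW} rewritten in terms of cells. What we contribute is the short route from these ideas to Theorem~\ref{t4}, and we prove each of them in the form needed. For other approaches to the Hodge filtration see Ginot \cite{Ginot}, Powell and Vespa \cite{PV} for wedges of circles, and Gadish and Hainaut \cite{GH} for finite wedges of spheres.

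\section{Complexes $CH^{\vee_nS^1}(L)$}\label{s1}

\subsection{Linear modules}
The \emph{free} $\Omega$-module on a graded $\bbS_q$-module $K(q)$ is $K(q)\otimes_{\bbS_q}\Q[\Omega(\bullet,q)]$. It is zero in arities $<q$ and equals $K(q)$ in arity $q$. Maps from it to a module $N$ are the equivariant maps $K(q)\to N(q)$.

\begin{defi}
A \emph{linear module} is an $\Omega$-module $P=\bigoplus_{q\ge0}P_q$ such that $P_q$ is free on a graded $\bbS_q$-module $K(q)$ and $dP_q\subset P_{q-1}$. We call $q$ the \emph{weight}. A map between linear modules is \emph{linear} if it preserves weights. A linear module $P$ is a \emph{linear resolution} if, for every $k$, the homology of $P(k)$ lies in weight $k$.
\end{defi}

If $P$ is linear and $N$ is acyclic, then $\Hom_\Omega(P,N)$ is acyclic: it is the limit of a tower of surjections with acyclic kernels $\Hom_{\bbS_q}(K(q),N(q))$. Consequently, for every $N$,
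\begin{equation}\label{eq:cof}
[P,N]=H_*\Hom_\Omega(P,N).
\end{equation}

\begin{lemma}\label{l:eps}
Let $P$ be a linear resolution. Then $H_*P$ is trivial, and there is a map $\varepsilon\colon P\to H_*P$ that induces the identity in homology and kills $P_q(k)$ for $q<k$.
\end{lemma}

\begin{proof}
The top weight part of $P(k)$ is $K(k)$. All boundaries and all images of non-bijective surjections lie in the lower weights. So $H_*P$ is trivial and $H_*P(k)=\ker(d|_{K(k)})$. Define $\varepsilon$ to be an $\bbS_k$-equivariant retraction of $K(k)$ onto this kernel, extended by zero on the lower weights. By the same observation, it commutes with $d$ and with the action of $\Omega$.
\end{proof}

\subsection{Cells}
Let $W=\vee_nS^1$, with each circle parametrized by $[0,1]$. For $\mathbf q=(q_1,\dots,q_n)$ put $q=q_1+\dots+q_n$. Think of $1,\dots,q$ as points placed in increasing order, $q_1$ of them on the first circle, the next $q_2$ on the second, and so on. The \emph{face maps} $q_*\to(q-1)_*$ merge two neighbours on a circle, or send the first or last point of a circle to $*$. These are the faces of the standard $n$-fold simplicial model of $W$. Applying $L$ to this model and taking the normalized total complex gives
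\[
CH^{W}(L)=\prod_{\mathbf q}NL(q)[q],\qquad NL(q)=\bigcap_{i=1}^q\ker\bigl(L(q_*)\to L(q_*\setminus\{i\})\bigr).
\]
Here $[q]$ lowers degrees by $q$, and the differential is that of $L$ plus the alternating sum of the faces.

We now decompose $W^k$ into cells. Given a point of $W^k$, list the distinct values of its coordinates other than the basepoint, circle by circle and in increasing order. This produces a tuple $\mathbf q$ and a pointed map $a\colon k_*\to q_*$ whose image contains $1,\dots,q$. The points with given $(\mathbf q,a)$ form an open $q$-cell, with characteristic map
\[
\Delta^{q_1}\times\dots\times\Delta^{q_n}\to W^k,\qquad (t_1,\dots,t_q)\mapsto(t_{a(1)},\dots,t_{a(k)}),
\]
where $t_*$ is the basepoint. We orient the cell by $(t_1,\dots,t_q)$. Its faces are the cells obtained by composing $a$ with the face maps. This is a CW structure whose $q$-skeleton consists of the tuples taking \emph{at most $q$ values other than the basepoint}.

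Neither the structure maps of $W^\bullet$ nor a pointed map applied to all coordinates can increase the number of these values. So all these maps are cellular. Put $P^W=\cre C^\cell_*(W^\bullet)$.

\begin{prop}\label{p:cells}
The module $P^W$ is a linear resolution, and every pointed map $f$ between finite wedges of circles induces a linear chain map $P^f$. There is an isomorphism $P^W\cong M_W$ in $\D$, natural for these maps, and
\[
\Hom_\Omega(P^W,\cre L)=CH^W(L).
\]
\end{prop}

\begin{proof}
For a CW complex $Z$ with skeleta $Z_q$, the singular chains $c\in C_q(Z_q)$ with $\partial c\in C_{q-1}(Z_{q-1})$ form a complex. Its $q$-th homology is $\mathrm{Im}(H_qZ_q\to H_qZ_{q+1})=H_qZ$. Its evident maps to $C_*(Z)$ and $C_*^\cell(Z)$ are quasi-isomorphisms, natural for cellular maps. This gives the natural isomorphism $P^W\cong M_W$.

Taking the cross-effect kills the cells with $a(i)=*$ for some $i\ne *$. So $P^W(k)$ has a basis of pairs $(\mathbf q,a)$ with $a\in\Omega(k,q)$, on which $\Omega$ acts by precomposition. Thus the degree $q$ part of $P^W$ is free on $K(q)=\bigoplus_{\mathbf q}\Q[\bbS_q]$, and $P^W$ is linear with weight equal to degree. The cellular chain map $P^f$ preserves degrees, so it is linear. The homology of $P^W(k)$ is $H_1(W)^{\otimes k}$, in degree $k$, so $P^W$ is a linear resolution.

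Finally, the summand of $C_*^\cell(W^\bullet)$ indexed by $\mathbf q$ is the quotient of $\Q[\Gamma(\bullet,q_*)]$ by the maps that miss one of $1,\dots,q$. By the Yoneda lemma, maps from it to $L$ form the complex $NL(q)[q]$. The cellular boundary is the alternating sum of the faces. Hence $\Hom_\Gamma(C^\cell_*(W^\bullet),L)=CH^W(L)$, and it remains to apply $\mathit{cr}$.
\end{proof}

\begin{rem}\label{r:adams}
For the piecewise linear map given by an endomorphism of $F_n$, the matrix entries of $P^f$ are signed counts of the preimages of a generic point of a cell. For example, the squaring map $x_i\mapsto x_i^2$, $1\le i\le n$, cuts the points on each circle into an initial and a final segment in all possible ways and shuffles the two segments. It therefore acts on $CH^W(L)$ as the usual second Adams operation. In the classical Hodge splitting \cite{GS,Loday}, \cite[\S3]{TW}, the component of \emph{total Hodge degree} $m$ is the eigenspace of this operation with eigenvalue $2^m$.
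\end{rem}

\section{$\Out(F_n)$ representations. Proof of Theorem~\ref{t1}}\label{s2}

The coalgebra $C$ has a basis $x^k$, $x^ky$, $k\geq 0$, with $x$ even and $y$ odd. For $k\ge2$, the differential of $x^k$ is a non-zero multiple of $x^{k-2}y$. So we may replace $C$ by its quasi-isomorphic subcoalgebra $\Q\oplus\Q x$. Then $C^{\otimes T}$ has a basis $x_A$ indexed by the subsets $A\subset T$. A map of sets pulls $x_A$ back to the sum of the $x_B$ over all $B$ mapping bijectively onto $A$. The subsets with three elements thus span a direct summand $L$ of the coefficients.

The only non-zero normalized terms are $NL(3)=\Q x_{\{1,2,3\}}$ and $NL(2)=\Q x_{\{*,1,2\}}$. Up to a shift, $CH^W(L)$ is therefore dual to a complex $\partial\colon B_3\to B_2$. Here $B_q=K(q)_{\bbS_q}$ has a basis of cells $[i_1\dots i_q]$, $i_1\le\dots\le i_q$, where the indices record the circles on which the points lie. A face that merges two points contributes zero to $\partial$. The two outer faces on the $j$-th circle cancel if $q_j$ is odd and add up if $q_j$ is even. So, up to an overall sign, for $i<j<k$ we have
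\[
\partial[iij]=2[ij],\qquad \partial[ijj]=-2[ij],\qquad \partial[iii]=\partial[ijk]=0.
\]
The kernel of $\partial$ has the basis $[ijk]$, $[iij]+[ijj]$, $[iii]$. Its dimension is
\[
\binom n3+\binom n2+n=\frac{n(n^2+5)}6.
\]
Its dual is a homogeneous component of $HH^W(L)$, and hence a direct summand of $HH^W(C)$.

Let $f$ send $x_1$ to $x_1x_2$, let $f'$ send $x_1$ to $x_2x_1$, and let both fix the other generators. They have the same image in $\GL(n,\Z)$. Cutting the first circle into halves gives
\[
f_*[113]=[113]+[123]+[223],\qquad f'_*[113]=[113]-[123]+[223].
\]
The minus sign appears because $f'$ takes the first point to the second circle and the second point to the first circle. Both maps send $[133]$ to $[133]+[233]$. Hence $f_*-f'_*$ takes the cycle $[113]+[133]$ to $2[123]\ne0$, and the representation does not factor through $\GL(n,\Z)$. \qed

\section{Formality and rigidity}\label{s3}

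\subsection{Formality}
We regard $\tilde H_*(X)^{\otimes\bullet}$ as a trivial $\Omega$-module with zero differential.

\begin{prop}\label{p:formal}
For every suspension $X=S^1\wedge Y$ there is an isomorphism $\theta_X\colon M_X\to\tilde H_*(X)^{\otimes\bullet}$ in $\D$ that induces the identity in homology. It is natural for all maps of the form $u\wedge g$, where $u\colon S^1\to S^1$ and $g\colon Y\to Y'$.
\end{prop}

\begin{proof}
With tensor products taken arity by arity, we have isomorphisms in $\D$
\[
M_{S^1\wedge Y}\longleftarrow M_{S^1}\otimes M_Y\cong P^{S^1}\otimes M_Y\xrightarrow{\ \varepsilon\otimes\id\ }H_*(P^{S^1})\otimes M_Y.
\]
The first arrow is the Eilenberg-Zilber shuffle map followed by the projection $S^1\times Y\to S^1\wedge Y$. On homology it is a tensor power of the suspension isomorphism. The other two come from Proposition~\ref{p:cells} and Lemma~\ref{l:eps}.

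All three are natural in $g$, and the first two are natural in $u$. For the circle, $K(k)=\Q[\bbS_k]$ contains the one-dimensional representation $H_*(P^{S^1})(k)$ exactly once. So $\varepsilon$ is an isotypic projection, and it is natural in $u$ as well.

The last module is trivial, because its first factor is. It is thus just a sequence of complexes of $\Q[\bbS_k]$-modules. These rings are semisimple, so in the derived category it is naturally isomorphic to its homology. We identify this homology with that of $M_X$ along the displayed maps.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{l:rigid}
Let $P$ be a linear module and $P'$ a linear resolution. Every morphism $P\to P'$ in $\D$ is represented by exactly one linear chain map.
\end{lemma}

\begin{proof}
No map of $\Omega$-modules $P\to P'$ can raise weights, since $P_q$ is generated in arity $q$ and $P'(q)$ has weights $\le q$. By \eqref{eq:cof}, the morphism is represented by a chain map $\varphi$. Its weight preserving part $\varphi_0$ is a chain map, because both differentials lower the weight by exactly one. The difference $\varphi-\varphi_0$ takes the generators of arity $q$ to weights $<q$, so $\varepsilon\circ(\varphi-\varphi_0)=0$. As $\varepsilon$ is a quasi-isomorphism, $\varphi=\varphi_0$ in $\D$.

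Two representatives differ by a map $dh+hd$, which strictly lowers weights. If both are linear, this difference is zero.
\end{proof}

\begin{lemma}\label{l:res}
For every $m\geq 0$ there is a linear resolution $R_{(m)}$, with an action of $\bbS_m$ by linear chain maps, that vanishes in arities $<m$, equals the bimodule $\Q[\bbS_m]$ in arity $m$ (in degree zero), and is acyclic in arities $>m$.
\end{lemma}

\begin{proof}
Take $W=\vee_mS^1$ and a basis $e_1,\dots,e_m$ of $H_1(W)$. The tensors $e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(m)}$, $\sigma\in\bbS_m$, span a copy of $\Q[\bbS_m]$. It is a direct summand of the trivial module $H_*P^W$. By Lemmas~\ref{l:eps} and~\ref{l:rigid}, a projector onto this summand lifts to a linear chain endomorphism of $P^W$, which is idempotent by uniqueness.

Let $R_{(m)}$ be the image of this idempotent, with degrees lowered by $m$. A linear map preserves each space of generators $K(q)$, so $R_{(m)}$ is linear. Its homology is $\Q[\bbS_m]$, in arity and weight $m$. In its lowest non-zero arity a linear module has zero differential. Hence $R_{(m)}$ vanishes in arities $<m$ and equals $\Q[\bbS_m]$ in arity $m$. Finally, multiplication by elements of $\bbS_m$ on the other side of $\Q[\bbS_m]$ lifts to $R_{(m)}$ by Lemma~\ref{l:rigid}, and the lifts form an action by uniqueness.
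\end{proof}

\section{Complexes $\CH^{\Sigma Y}(L)$. Proof of Theorems~\ref{t2}, \ref{t3} and \ref{t4}}\label{s4}

\subsection{Construction}
For a suspension $X$ put
\[
R^X=\bigoplus_{m\ge0}R^X_{(m)},\qquad R^X_{(m)}=\tilde H_*(X)^{\otimes m}\otimes_{\bbS_m}R_{(m)}.
\]
Tensoring over $\Q[\bbS_m]$ is exact. So $R^X_{(m)}$ is a linear resolution, and its projection onto its arity $m$ component $\tilde H_*(X)^{\otimes m}$ is a quasi-isomorphism. Together with $\theta_X$, these projections give an isomorphism $R^X\cong M_X$ in $\D$.

A pointed homotopy class $f\colon X\to X'$ determines a morphism $M_X\to M_{X'}$ in $\D$. Let $R^f\colon R^X\to R^{X'}$ be its linear representative, given by Lemma~\ref{l:rigid}. By uniqueness, $R^{\id}=\id$ and $R^{f'f}=R^{f'}R^f$. We thus get a functor on $\TOP_*|_\Sigma$,
\[
\CH^X(L)=\Hom_\Omega(R^X,\cre L).
\]
It has the form \eqref{eq:main} with $\mathcal C_L(m)=\Hom_\Omega(R_{(m)},\cre L)$. Property (1) of Theorem~\ref{t4} follows from \eqref{eq:cof}.

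\subsection{Hodge filtration}\label{ss:hodge}
Consider a component $R^X_{(j)}\to R^{X'}_{(m)}$ of $R^f$. It is a linear chain map, and the projection of its target onto arity $m$ is a quasi-isomorphism. By Lemma~\ref{l:rigid}, the component is determined by what it does in arity $m$.
\begin{itemize}
\item If $j>m$, the source vanishes in arity $m$, so the component is zero.
\item If $j=m$, then in arity $m$ it is the map induced by $f$ on $H_*(M_X(m))$, namely $f_*^{\otimes m}$. So the component is $f_*^{\otimes m}\otimes\id$.
\end{itemize}
Therefore $f^*$ takes the $m$-th factor of \eqref{eq:main} into the factors of index $\le m$, and its diagonal part is precomposition with $f_*^{\otimes m}$. This proves (4) and the functoriality in (3).

If $f=u\wedge g$, then by Proposition~\ref{p:formal} the linear map $\bigoplus_mf_*^{\otimes m}\otimes\id$ represents the same morphism of $\D$ as $R^f$. Hence
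\begin{equation}\label{eq:diag}
R^{u\wedge g}=\bigoplus_{m}(u\wedge g)_*^{\otimes m}\otimes\id.
\end{equation}
Taking $u=\id$ proves (5).

The functor $tr_m$ is exact. So $\theta_X$ identifies $M_X\to tr_mM_X$ with the projection of $\tilde H_*(X)^{\otimes\bullet}$ onto its arities $\le m$, and hence with the projection $R^X\to\bigoplus_{j\le m}R^X_{(j)}$. It follows that $F_mHH^X(L)$ is the homology of the direct summand $F_m\CH^X(L)$. This completes the proof of (3).

\subsection{Wedges of circles}\label{ss:wedge}
For $W=\vee_nS^1=S^1\wedge(\vee_nS^0)$, both $R^W$ and $P^W$ are linear resolutions with given isomorphisms to $M_W$ in $\D$. By Lemma~\ref{l:rigid}, a unique linear isomorphism $R^W\cong P^W$ is compatible with them, and it takes $R^f$ to $P^f$ for every $f$. Together with Proposition~\ref{p:cells} this proves (2), and with it Theorem~\ref{t4}. It also shows that $\End(F_n)$ acts on $CH^W(L)$ by the explicit maps of Remark~\ref{r:adams}.

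The squaring map is $u\wedge\id$ with $u$ of degree $2$. By \eqref{eq:diag}, it acts on the $m$-th factor of \eqref{eq:main} as multiplication by $2^m$. So this factor is the classical component of total Hodge degree $m$. Theorem~\ref{t2} now follows from (1)--(4), since $f_*$ depends only on the image of $f$ in $\End(\Z^n)$.

Taking homology in (3)--(5) gives
\[
\gr\,HH^X(L)=\prod_{m\ge0}\Hom_{\bbS_m}\bigl(\tilde H_*(X)^{\otimes m},H_*\mathcal C_L(m)\bigr)
\]
naturally on $\TOP_*|_\Sigma$, together with the natural splitting on $\Sigma(\TOP_*)$. We have just seen that the filtration is the classical one for wedges of circles. This proves Theorem~\ref{t3}. \qed

\subsection{Comparison with the original complex}\label{ss:comp}
The proofs above do not use this subsection. The complex of \cite[\S5.1]{TW} is $\Hom_\Omega(E^X,\cre L)$, where $E^X$ is the linear module generated by the spaces $\tilde H_*(X^{\wedge q}/\Delta^qX)$. Here $\Delta^qX$ is the fat diagonal, and the differential is given by the connecting homomorphisms for the collisions of two points. We form these quotients in the singular simplicial set of $X$.

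\begin{prop}
There is an isomorphism $R^X\cong E^X$, natural on $\TOP_*|_\Sigma$.
\end{prop}

\begin{proof}
Filter any $\Omega$-module $M$ by the submodules $G_qM$ generated by the arities $\le q$. Let $E^1(M)$ be the first page of the resulting spectral sequence, with its differential. All maps and homotopies of $\Omega$-modules preserve $G$, so homotopic maps induce the same map on $E^1$. On linear modules and linear maps, $E^1$ is the identity functor.

The complex $M_X(k)$ has a basis of $k$-tuples of singular simplices of equal dimension, none of them constant at the basepoint. Such a tuple is the pullback along a surjection of a tuple of distinct simplices, uniquely up to reordering. Hence $M_X$ is a non-negatively graded complex of free modules, and $G_qM_X/G_{q-1}M_X$ is free on $\tilde C_*(X^{\wedge q}/\Delta^qX)$. Thus $E^1(M_X)=E^X$. Moreover, the isomorphism $R^X\cong M_X$ in $\D$ is a homotopy equivalence, natural up to homotopy. Applying $E^1$ to it gives the result.
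\end{proof}

\end{document}
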